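\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Fast Johnson-Lindenstrauss Embedding Theorem for Compact Submanifolds of $\R^N$ with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iwen, Schmidt, and Tavakoli proved that a two-stage structured random matrix embeds a compact submanifold of $\R^N$ with boundary with small distortion. For sufficiently simple manifolds their matrix can be applied in $\mathcal{O}(N\log\log N)$ time. We give a short proof of their theorem, with slightly better bounds. The proof uses one net of the manifold and makes no use of the restricted isometry property, Gaussian widths, geodesics, or comparison geometry. It quotes only four textbook concentration inequalities and two inequalities of Federer on reach.
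\end{abstract}

\textbf{Keywords} Johnson-Lindenstrauss lemma, Manifolds with boundary, Reach, Structured random matrices

\medskip
\textbf{Mathematics Subject Classification} 60B20, 53C40, 68W20

\section{Introduction}

Let $S\subset\R^N$ and $\epsilon\in(0,1)$. A matrix $A\in\R^{m\times N}$ is an \textbf{$\epsilon$-JL embedding of $S$} if
\begin{equation}\tag{$\dagger$}
(1-\epsilon)\|x-y\|_2^2\le\|Ax-Ay\|_2^2\le(1+\epsilon)\|x-y\|_2^2\qquad\text{for all }x,y\in S.
\end{equation}
Johnson and Lindenstrauss \cite{JL} constructed such embeddings for finite sets. Compact submanifolds without boundary were treated with dense random matrices in \cite{BW,Cl,EW}, and with fast matrices in \cite{YWR}. Iwen, Schmidt, and Tavakoli \cite{IST} allowed a boundary and introduced a faster matrix. Their main result is \cite[Theorem 1.3]{IST}, and the purpose of this paper is to prove it more simply.

\medskip
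\textbf{The Original Argument:} The proof in \cite{IST}, which is the only one we know, first embeds finite sets. For this it quotes the restricted isometry property (RIP) of subsampled orthogonal matrices \cite{BDJR} and the Krahmer-Ward theorem \cite{KW}. It then deduces the RIP for the new matrix, upgrades this to a multiresolution RIP, and applies the theorem of Oymak, Recht, and Soltanolkotabi \cite{ORS} to embed sets of small Gaussian width. Finally, it bounds the width of the unit secants by Dudley's inequality. The covering numbers for this last step come from the theory of geodesics in manifolds with boundary and from the comparison theorems of Rauch and G\"unther.

\medskip
\textbf{The Present Argument:} Three observations replace all of these steps. First, the embedding dimension in the theorem already contains a factor $\ln(N/\epsilon p)$. This factor pays for a single net so fine that a trivial bound on the norm of the matrix controls the error, so only finite sets have to be embedded. Second, finite sets do not require the RIP. By Talagrand's inequality, a randomly signed vector is the sum of a vector with small $\ell_1$-norm and a vector with a flat transform, and a sampling estimate based on Bernstein's inequality then applies directly. Third, the net can be counted by projecting the manifold onto its tangent spaces.

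\subsection{The Construction and Its Cost}

Let $m_1\le\sqrt N$ and $m_2$ be positive integers, and put $n:=m_1^2$. The matrix of \cite{IST} is
\begin{equation}\label{eq:E}
E:=\frac{1}{\sqrt{m_2}}\,BC\in\R^{m_2\times N},\qquad
C:=\sqrt{m_1}\begin{pmatrix}RU&&\\&\ddots&\\&&RU\end{pmatrix}D .
\end{equation}
Here $U\in\R^{n\times n}$ is orthogonal with entries at most $K/m_1$ in absolute value, which forces $K\ge1$. The rows of $R\in\R^{m_1\times n}$ are independent uniformly chosen rows of the identity. The diagonal matrix $D$ has independent uniform signs on its diagonal. The entries of $B\in\R^{m_2\times N/m_1}$ are i.i.d.\ sub-gaussian with mean $0$ and variance $1$. The matrices $B$, $R$, $D$ are independent. If $n$ does not divide $N$, the last block of the input is padded with zeros, as in \cite{IST}. This at most doubles its length.

We assume that $U$ can be applied in $\mathcal{O}(n\log n)$ time. An example is the discrete cosine transform, for which $K=\sqrt2$. Adding the costs of the blocks and of $B$ shows that every realization of $E$ can be applied in time
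\begin{equation}\label{eq:time}
\mathcal{O}\left(N\log m_1+Nm_2/m_1\right).
\end{equation}

\subsection{Main Results and Discussion}

Throughout, $N\ge50$, $\epsilon\in(0,1)$, $p\in(0,1/3)$, and
\[
L:=\ln(N/\epsilon p)>5 .
\]
Let $\M\subset\R^N$ be a compact smooth submanifold of dimension $d\ge2$, with possibly empty boundary $\partial\M$. Let $\tau\in(0,\infty)$ be the smallest of the reaches of $\M$ and of the connected components of $\partial\M$. Write $V_\M$ and $V_{\partial\M}$ for the volumes of $\M$ and $\partial\M$, and $\omega_d$ for the volume of the unit ball of $\R^d$. The parameters of \cite{IST} are
\[
\alpha_\M:=\frac{V_\M}{\omega_d}\left(\frac{41}{\tau}\right)^d+\frac{V_{\partial\M}}{\omega_{d-1}}\left(\frac{81}{\tau}\right)^{d-1},
\qquad \beta_\M:=\alpha_\M^2+3^d\alpha_\M .
\]

\begin{theorem}[Fast Embedding of a Submanifold with Boundary]\label{thm:main}
There is an absolute constant $c$, and a constant $c'$ depending only on the law of the entries of $B$, with the following property. If
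\[
\sqrt N\ge m_1\ge cK^2L^4\,\frac{\ln\beta_\M+dL}{\epsilon^2}
\qquad\text{and}\qquad
m_2\ge c'\,\frac{\ln\beta_\M+dL}{\epsilon^2},
\]
then $E$ is an $\epsilon$-JL embedding of $\M$ with probability at least $1-p$.
\end{theorem}

\begin{proof}
Put $\delta:=(\epsilon p/N)^2=e^{-2L}$. Theorem~\ref{thm:secants} gives a finite set $S$ with $\ln|S|\le\ln\beta_\M+8dL$ such that every unit secant $w=(x-y)/\|x-y\|_2$ of $\M$ lies within $6\delta$ of a multiple $s$ of an element of $S$.

Apply Theorem~\ref{thm:finite} to $S$ with $\epsilon/12$ and $p/2$, a change which at most doubles $L$. With probability at least $1-p/2$, all such multiples satisfy $\big|\|Es\|_2-\|s\|_2\big|\le\epsilon\|s\|_2/12$.

Each column of $E$ has expected squared length $1$. By Markov's inequality, $\|E\|^2\le\|E\|_F^2\le2N/p$ with probability at least $1-p/2$, and then $\|E\|+1\le2N/p$. When both events occur,
\[
\big|\|Ew\|_2-1\big|\le(\|E\|+1)\|w-s\|_2+\frac{\epsilon}{12}\|s\|_2\le\frac{12\delta N}{p}+\frac\epsilon6\le\frac\epsilon3 .
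\]
Hence $\big|\|Ew\|_2^2-1\big|\le\epsilon$ for every unit secant $w$, which is $(\dagger)$.
\end{proof}

The theorem of Iwen, Schmidt, and Tavakoli follows by choosing $m_1$.

\begin{corollary}[{\cite[Theorem 1.3]{IST}}]\label{cor:IST}
Fix $K$ and the law of the entries of $B$ (for instance, $K=\sqrt2$ and uniform signs). There are constants $c_2,c_4>0$ with the following property. If $\ln\beta_\M\le c_2\epsilon^2\sqrt N/\ln^6(N/\epsilon p)$, then there is an $m_1\le\sqrt N$ such that, for every
\[
m_2\ge c_4\ln(\beta_\M)\,\frac{\ln(N/\epsilon p)\ln(1/p)}{\epsilon^2},
\]
the matrix $E$ is an $\epsilon$-JL embedding of $\M$ with probability at least $1-p$. The least such $m_2$ is at most $m_1$, and for $m_2\le m_1$ every realization of $E$ can be applied in time
\[
\mathcal{O}\left(N\left(\log\big(\sqrt{\ln\beta_\M}/\epsilon\big)+\log\log(N/\epsilon p)\right)\right).
\]
\end{corollary}

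\begin{proof}
Theorem~\ref{thm:secants} gives $d\le\ln\beta_\M$, so $\ln\beta_\M+dL\le2L\ln\beta_\M$. Set
\[
c_4:=2c',\qquad c'':=\max\{2cK^2,c_4,1\},\qquad c_2:=\frac1{2c''},\qquad m_1:=\left\lceil c''L^6\epsilon^{-2}\ln\beta_\M\right\rceil .
\]
Then $m_1\le\sqrt N$. Since $1\le\ln(1/p)\le L$, Theorem~\ref{thm:main} applies and the least admissible $m_2$ is at most $m_1$. The running time is \eqref{eq:time}.
\end{proof}

\begin{remark}
The condition $m_2\le m_1$ is not displayed in \cite[Theorem 1.3]{IST}, but it is assumed in \cite[Lemma 1.1 and Theorem A.1]{IST}, from which the running time there is obtained. Some upper bound on $m_2$ is necessary, since the output has $m_2$ entries. Theorem~\ref{thm:main} also allows $m_1$ to be raised to any $m_2\le\sqrt N$, at a cost of $\mathcal{O}(N\log m_2)$.
\end{remark}

Theorem~\ref{thm:main} is slightly stronger than \cite[Theorem 1.3]{IST}. It needs no lower bound on $p$. In the bound on $m_2$, the factor $\ln(1/p)$ disappears and $L$ multiplies only $d$. We do not reprove the RIP results of \cite{IST} or their theorem for general sets of small Gaussian width. We also keep a logarithmic dependence on $N$, which Sun and Xu \cite{SX} recently removed for a different fast matrix.

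\subsection{Paper Outline and Sources of the Ideas}

Section~\ref{sec:prelim} states the inequalities we quote. Sections~\ref{sec:finite} and~\ref{sec:geometry} are independent of each other and prove the two results used above. The reduction to one fine net is the strategy of Baraniuk and Wakin \cite{BW}. Yap, Wakin, and Rozell \cite{YWR} combined it with \cite{KW} for fast matrices and manifolds without boundary, and theirs is the closest earlier argument.

Section~\ref{sec:finite} embeds finite sets. The statement is known: it follows from \cite{RV,KW} and appears, with fewer logarithms, as \cite[Theorem 3.1]{IST}. We prove it directly so that no RIP theorem is hidden in a citation. Lemma~\ref{lem:maurey} is Maurey's empirical method \cite{Pi}, as used in \cite{RV}. Lemma~\ref{lem:sampling} is a condensed form of the chaining arguments of Bourgain \cite{Bo} and Haviv and Regev \cite{HR}, and truncated increments are familiar from bracketing arguments \cite{Os}. A different recent route to the RIP is given in \cite{BIK}. Talagrand's inequality was used for fast embeddings by Ailon and Liberty \cite{AL}, but we have not seen the decomposition in Lemma~\ref{lem:signs} used for this purpose.

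Section~\ref{sec:geometry} gives a shorter proof of what is essentially the secant covering bound \cite[Theorem 4.4]{IST}. Its two lemmas are versions, allowing a boundary, of estimates of Niyogi, Smale, and Weinberger \cite{NSW}; see also \cite{BLW}. The division into long and short secants goes back to \cite{BW,Cl,EW}. The separate count of points near the boundary is from \cite{IST}.

\section{Definitions, Notation, and Preliminaries}\label{sec:prelim}

A matrix $A$ is an \textbf{$\epsilon$-JL map of $S$} if $\big|\|Ax\|_2^2-\|x\|_2^2\big|\le\epsilon\|x\|_2^2$ for all $x\in S$, and hence for all multiples of such $x$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\Ball(x,r)$ for an open Euclidean ball. Products, absolute values, and inequalities of vectors are understood coordinatewise.

\subsection{Concentration Inequalities}

The first three of these inequalities are in \cite[Chapters 7 and 9]{FR}, and the fourth is in \cite{Ta88,Ta95}.

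\begin{itemize}
\item \textbf{Hoeffding.} If $X_1,\dots,X_m$ are independent and $|X_i|\le a_i$, then for $u>0$
\[
\PP\Big\{\Big|\sum_i(X_i-\E X_i)\Big|>u\Big\}\le2\exp\Big(-\frac{u^2}{2\sum_i a_i^2}\Big).
\]
\item \textbf{Bernstein.} If $X_1,\dots,X_m$ are independent, $|X_i|\le b$, and $\E X_i^2\le\sigma^2$, then for $u>0$
\[
\PP\Big\{\Big|\frac1m\sum_i(X_i-\E X_i)\Big|>u\Big\}\le2\exp\Big(-\frac{mu^2}{2\sigma^2+4bu/3}\Big).
\]
\item \textbf{Johnson-Lindenstrauss.} The matrix $B/\sqrt{m_2}$ fails to be an $\epsilon$-JL map of a fixed finite set $S$ with probability at most $2|S|\exp(-c_B\epsilon^2m_2)$. Here $c_B>0$ depends only on the law of the entries.
\item \textbf{Talagrand.} If $\xi$ is uniform on $\{-1,1\}^n$ and $\mathcal K\subset\R^n$ is closed and convex, then for $t>0$
\[
\PP\{\xi\in\mathcal K\}\cdot\PP\{\dist(\xi,\mathcal K)>t\}\le e^{-t^2/16},
\]
where the distance is Euclidean.
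\end{itemize}

\subsection{Reach}

The \textbf{reach} of a closed set $\Sigma\subset\R^N$ is the supremum of the $r$ such that every point at distance less than $r$ from $\Sigma$ has a unique nearest point in $\Sigma$. Let $\Sigma$ be a compact smooth submanifold, possibly with boundary, of reach at least $\tau$. Let $P_x$ be the orthogonal projection onto the tangent space $T_x\Sigma$, and let $Q_x:=I-P_x$. At a boundary point, $T_x\Sigma$ means the full linear tangent space, which contains the tangent cone. Federer \cite[Theorems 4.18 and 4.8(8)]{Fe} proved the following.
\begin{itemize}
\item[(F1)] $\|Q_x(y-x)\|_2\le\|y-x\|_2^2/(2\tau)$ for all $x,y\in\Sigma$.
\item[(F2)] The nearest point map onto $\Sigma$ is $2$-Lipschitz on $\{x:\dist(x,\Sigma)\le\tau/2\}$.
\end{itemize}

\section{Fast Embeddings of Finite Sets}\label{sec:finite}

Put $W:=m_1U$, whose entries are bounded by $K$, and $\lambda:=K\sqrt{2\ln(4n)}$. Let $i_1,\dots,i_{m_1}$ be the indices selected by $R$. For $f\in\R^n$, write
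\[
\mu(f):=\frac1n\sum_{i=1}^nf(i),\qquad\hat\mu(f):=\frac1{m_1}\sum_{l=1}^{m_1}f(i_l).
\]
For $x\in\R^n$ we then have
\begin{equation}\label{eq:averages}
\|x\|_2^2=\mu\big((Wx)^2\big),\qquad\|\sqrt{m_1}\,RUx\|_2^2=\hat\mu\big((Wx)^2\big).
\end{equation}
So we must compare $\hat\mu$ with $\mu$ on the squares of finitely many vectors. We first show that these vectors have few approximations in $\ell_\infty$ at each scale, and then that this suffices.

\subsection{Approximation in $\ell_\infty$}

\begin{lemma}[Random Signs]\label{lem:signs}
Let $x\in\R^n$ be a unit vector, let $\xi$ be uniform on $\{-1,1\}^n$, and let $t>0$. With probability at least $1-2e^{-t^2/16}$, there is a $v\in\R^n$ with $\|v\|_1\le t$ and $\|W(x\xi)-Wv\|_\infty\le\lambda$.
\end{lemma}

\begin{proof}
The set $\mathcal K:=\{z\in\R^n:\|W(xz)\|_\infty\le\lambda\}$ is closed and convex. By Hoeffding's inequality, each coordinate of $W(x\xi)$ exceeds $\lambda$ in absolute value with probability at most $1/(2n)$. Thus $\PP\{\xi\in\mathcal K\}\ge1/2$. By Talagrand's inequality, with the stated probability some $z\in\mathcal K$ has $\|\xi-z\|_2\le t$. Take $v:=x(\xi-z)$. Cauchy-Schwarz gives $\|v\|_1\le t$, and $W(x\xi)-Wv=W(xz)$.
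\end{proof}

\begin{lemma}[Maurey]\label{lem:maurey}
For $t>0$ and an integer $\ell\ge1$, there is a set $F\subset\R^n$ with $|F|\le(2n+1)^\ell$ such that $Wv$ is within $\ell_\infty$-distance $t\lambda/\sqrt\ell$ of $F$ whenever $\|v\|_1\le t$.
\end{lemma}

\begin{proof}
Let $F$ consist of the vectors $\frac t\ell\sum_{l=1}^\ell Wu_l$ with $u_l\in\{0,\pm e_1,\dots,\pm e_n\}$. Since $v/t$ is a convex combination of these $2n+1$ points, we can draw the $u_l$ independently with mean $v/t$. By Hoeffding's inequality, each coordinate of the resulting element of $F$ differs from that of $Wv$ by more than $t\lambda/\sqrt\ell$ with probability at most $1/(2n)$. Some draw therefore works for all $n$ coordinates.
\end{proof}

\subsection{Sampling the Coordinates}

\begin{lemma}[Sampling]\label{lem:sampling}
Let $J\ge1$ be an integer, $a>0$, $0<\eta\le1/100$, and $r_j:=2^{-j}a$. Let $F_0=\{0\},F_1,\dots,F_J=Y$ be subsets of $\R^n$ with $|F_j|\le\exp(4^jL)$. Suppose that every $y\in Y$ satisfies $\mu(y^2)=1$ and is within $\ell_\infty$-distance $r_j$ of $F_j$ for each $j$. If $m_1\ge240J^2a^2L/\eta^2$, then with probability at least $1-3e^{-2L}$,
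\[
|\hat\mu(y^2)-1|\le100\eta\qquad\text{for all }y\in Y.
\]
\end{lemma}

\begin{proof}
For each $y\in Y$ and $j<J$, fix $f_j\in F_j$ with $\|y-f_j\|_\infty\le r_j$. Put $q_j:=(|f_j|-r_j)_+^2$ for $j<J$, and $q_J:=y^2$. Since $|y|-2r_j\le|f_j|-r_j\le|y|$, we have $y^2-4r_j|y|\le q_j\le y^2$. Also $q_0=0$. Hence the increments $g_j:=q_{j+1}-q_j$ satisfy
\[
\sum_{j<J}g_j=y^2,\qquad|g_j|\le4r_j|y| .
\]

Obtain $h_j$ from $g_j$ by setting to zero the coordinates with $|g_j(i)|>r_j^2/\eta$. This can happen at $i$ only if $r_j<4\eta|y(i)|$, and the $r_j$ with this property sum to at most $8\eta|y(i)|$. Therefore
\begin{equation}\label{eq:truncation}
\Big|y^2-\sum_{j<J}h_j\Big|\le32\eta\,y^2 .
\end{equation}

We have $|h_j|\le r_j^2/\eta$ and $\mu(h_j^2)\le16r_j^2$, so Bernstein's inequality gives
\[
\PP\Big\{|\hat\mu(h_j)-\mu(h_j)|>\frac\eta J\Big\}\le2\exp\Big(-\frac{m_1\eta^2}{34J^2r_j^2}\Big)\le2\exp(-7\cdot4^jL).
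\]
The vector $h_j$ is determined by an element of $F_j\times F_{j+1}$, so it takes at most $\exp(5\cdot4^jL)$ values as $y$ ranges over $Y$. Outside an event of probability $\sum_j2\exp(-2\cdot4^jL)\le3e^{-2L}$, none of these deviations occurs. Averaging \eqref{eq:truncation} with respect to both $\hat\mu$ and $\mu$ then gives
\[
|\hat\mu(y^2)-1|\le32\eta\,\hat\mu(y^2)+\eta+32\eta\le32\eta\,|\hat\mu(y^2)-1|+65\eta .
\]
The claim follows because $65/(1-32\eta)\le100$.
\end{proof}

\subsection{The Embedding}

\begin{theorem}[Fast Embedding of Finite Sets]\label{thm:finite}
There is an absolute constant $c_0\ge1$, and a constant $c_0'$ depending only on the law of the entries of $B$, with the following property. Let $S\subset\R^N$ be finite and nonempty, and put $k:=L+\ln|S|$. If
\[
\sqrt N\ge m_1\ge c_0K^2L^4k/\epsilon^2\qquad\text{and}\qquad m_2\ge c_0'k/\epsilon^2,
\]
then $E$ is an $\epsilon$-JL map of $S$ with probability at least $1-p$.
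\end{theorem}

\begin{proof}
Split each $x\in S$ into blocks $x_b\in\R^n$, and split the diagonal of $D$ into the corresponding blocks $\xi_b$. Let $Y$ be the set of vectors $W(x_b\xi_b)/\|x_b\|_2$ with $x\in S$ and $x_b\ne0$. There are at most $N|S|\le pe^k$ such blocks, and $\mu(y^2)=1$ for $y\in Y$ by \eqref{eq:averages}.

Choose $t=2^J$ with $32k\le t^2<128k$. By Lemma~\ref{lem:signs}, outside an event of probability $2pe^{-k}\le p/3$, every $y\in Y$ is within $\ell_\infty$-distance $\lambda$ of some $Wv$ with $\|v\|_1\le t$. Fix a $D$ for which this holds.

We apply Lemma~\ref{lem:sampling} with $a:=2t\lambda$ and $\eta:=\epsilon/300$. The set $F_0=\{0\}$ is admissible because $\|y\|_\infty\le tK+\lambda\le a$. The set $F_J=Y$ is admissible because $|Y|\le e^k\le\exp(4^JL)$. For $0<j<J$, take $F_j$ from Lemma~\ref{lem:maurey} with $\ell=4^j$. It has at most $\exp(4^jL)$ elements, since $2n+1\le e^L$, and it approximates $Y$ to within $2^{-j}t\lambda+\lambda\le2^{-j}a$.

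From $k\le m_1\le\sqrt N$ we get $4^J\le e^{2L}$, so $J\le2L$. Also $\lambda^2\le4K^2L$, so $a^2\le2^{11}K^2kL$. Thus $m_1\ge240J^2a^2L/\eta^2$ when $c_0$ is large enough. Outside an event of probability $3e^{-2L}\le p/3$, we conclude that $|\hat\mu(y^2)-1|\le\epsilon/3$ on $Y$. Summing \eqref{eq:averages} over the blocks shows that $C$ is then an $(\epsilon/3)$-JL map of $S$.

Finally, fix $C$. For $c_0'$ large enough, the Johnson-Lindenstrauss inequality shows that $B/\sqrt{m_2}$ is an $(\epsilon/3)$-JL map of $CS$ outside an event of probability $p/3$. Since $1-\epsilon\le(1\pm\epsilon/3)^2\le1+\epsilon$, the theorem follows.
\end{proof}

\section{Covering the Secants of a Submanifold in Terms of Reach}\label{sec:geometry}

\subsection{Tangent Spaces and Volumes of Balls}

In this subsection $\Sigma\subset\R^N$ is a compact smooth submanifold of dimension $d'\ge1$, possibly with boundary, of reach at least $\tau$. It will be either $\M$ or a component of $\partial\M$.

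\begin{lemma}[Variation of Tangent Spaces]\label{lem:tangent}
For all $x,y\in\Sigma$, we have $\|P_x-P_y\|\le4\|x-y\|_2/\tau$.
\end{lemma}

\begin{proof}
Let $\varphi$ parametrize $\Sigma$ near an interior point $x=\varphi(0)$, with isometric differential at $0$. All derivatives below are taken at $0$. Putting $y=\varphi(su)$ in (F1) and letting $s\to0$ gives $\|Q_x\partial_u^2\varphi\|_2\le\|u\|_2^2/\tau$. Since $4\partial_u\partial_v=\partial_{u+v}^2-\partial_{u-v}^2$, it follows that $\|Q_x\partial_u\partial_v\varphi\|_2\le1/\tau$ for unit vectors $u,v$.

Let $P':=\partial_uP_\varphi$. Differentiating $P_\varphi\partial_v\varphi=\partial_v\varphi$ gives $P'\partial_v\varphi=Q_x\partial_u\partial_v\varphi$, so $\|P'P_x\|\le1/\tau$. Differentiating $P_\varphi^2=P_\varphi$ gives $P'=P'P_x+(P'P_x)^T$, so $\|P'\|\le2/\tau$. By continuity this bound also holds at boundary points. Hence $P$ changes by at most $2\ell/\tau$ along any Lipschitz curve of length $\ell$ in $\Sigma$.

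If $\|x-y\|_2\le\tau$, the segment from $x$ to $y$ stays within $\tau/2$ of $\Sigma$. By (F2), its nearest point projection is such a curve from $x$ to $y$, with $\ell\le2\|x-y\|_2$. If $\|x-y\|_2>\tau$, the claim is trivial.
\end{proof}

\begin{lemma}[Volumes of Balls]\label{lem:volume}
If $x\in\Sigma$, $0<r\le\tau/4$, and $\Ball(x,r)$ does not meet $\partial\Sigma$, then $\vol_{d'}(\Sigma\cap\Ball(x,r))\ge\omega_{d'}(r/3)^{d'}$.
\end{lemma}

\begin{proof}
Orthogonal projection does not increase volume. It therefore suffices to show that every $v\in T_x\Sigma$ with $\|v\|_2\le r/3$ equals $P_x(y-x)$ for some $y\in\Sigma\cap\Ball(x,r)$.

Minimize the length of $e(y):=P_x(y-x)-v$ over $\Sigma\cap\overline{\Ball(x,r)}$. At $y=x$ this length is at most $r/3$. When $\|y-x\|_2=r$, it is at least $r-r/8-r/3>r/3$ by (F1). So the minimum is attained at an interior point $y$ of $\Sigma$ in the open ball. There $e=e(y)$ satisfies $P_xe=e$, and the first order condition gives $P_ye=0$. Thus $e=(P_x-P_y)e$. Since $\|P_x-P_y\|<1$ by Lemma~\ref{lem:tangent}, we have $e=0$.
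\end{proof}

\subsection{Covering the Secants}

\begin{theorem}[Finitely Many Directions Approximate All Secants]\label{thm:secants}
For every $\delta\in(0,1]$ there is a set $S\subset\R^N$ with $|S|\le\beta_\M\delta^{-4d}$ such that every $w=x-y$ with $x,y\in\M$ is within $6\delta\|w\|_2$ of a multiple of an element of $S$. Moreover, $\ln\beta_\M\ge d$.
\end{theorem}

\begin{proof}
Put $\rho:=\delta^2\tau$, and let $Z\subset\M$ be a maximal set with pairwise distances at least $\rho$. Every point of $\M$ is within $\rho$ of $Z$, and the balls $\Ball(z,\rho/2)$, $z\in Z$, are disjoint. We count them using Lemma~\ref{lem:volume} with $r=\rho/4$.

If $\Ball(z,r)$ misses $\partial\M$, then $\Ball(z,\rho/2)$ contains a piece of $\M$ of volume at least $\omega_d(\rho/12)^d$. Otherwise $\Ball(z,\rho/2)\supset\Ball(b,r)$ for some $b\in\partial\M$. The lemma, applied to the component of $\partial\M$ through $b$, then shows that $\Ball(z,\rho/2)$ contains a piece of $\partial\M$ of volume at least $\omega_{d-1}(\rho/12)^{d-1}$. Hence
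\[
1\le|Z|\le\frac{V_\M}{\omega_d}\left(\frac{12}\rho\right)^d+\frac{V_{\partial\M}}{\omega_{d-1}}\left(\frac{12}\rho\right)^{d-1}\le\alpha_\M\delta^{-2d}.
\]
Taking $\delta=1$ shows that $\alpha_\M\ge1$, and so $\beta_\M\ge3^d$ and $\ln\beta_\M\ge d$.

For each $z\in Z$, take a $\delta$-net of the unit sphere of $T_z\M$ with at most $(3/\delta)^d$ points. Let $S$ be the union of these nets and $Z-Z$. Then $|S|\le|Z|^2+|Z|(3/\delta)^d\le\beta_\M\delta^{-4d}$.

Given $w=x-y$, choose $z,z'\in Z$ within $\rho$ of $x$ and $y$ respectively. If $\|w\|_2\ge\delta\tau$, then $\|w-(z-z')\|_2\le2\rho\le2\delta\|w\|_2$. If $\|w\|_2<\delta\tau$, then (F1) and Lemma~\ref{lem:tangent} give
\[
\|w-P_zw\|_2\le\|Q_xw\|_2+\|P_x-P_z\|\,\|w\|_2\le(\delta/2+4\delta^2)\|w\|_2\le5\delta\|w\|_2 .
\]
In this case $P_zw$ is within $\delta\|w\|_2$ of a multiple of a point of the net in $T_z\M$, which completes the proof.
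\end{proof}

\end{document}
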